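\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title[Constants for Riesz transforms]{On the optimal universal constant\\ for Riesz transforms\\ associated with Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20, 35J10 (primary); 47D08, 58J35 (secondary)}
\keywords{Riesz transforms, Schr\"odinger operators, best constants}

\begin{abstract}
Let $L=-\dv(a\nabla)+V$ on $\RR^d$, $d\geq1$, where $a$ is real, symmetric and elliptic, and $0\leq V\in L^1_{\rm loc}(\RR^d)$. We prove that for $1<p\leq2$ the vector of the Riesz transforms
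$$\big(a^{1/2}\nabla L^{-1/2},\,V^{1/2}L^{-1/2}\big)$$
has norm at most $1/(p-1)$ on $L^p(\RR^d)$. In each dimension this is the best constant independent of $a$ and $V$, and the known weak type $(1,1)$ constant $2$ is optimal in the same sense. For $L=-\Delta+V$ and $1<p<2$ the bound improves to $(1-\varepsilon_p)/(p-1)$, with $\varepsilon_p>0$ independent of $d$ and $V$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Write $R=\nabla(-\Delta)^{-1/2}$ for the vector of the classical Riesz transforms on $\RR^d$. By a theorem of Stein \cite{St},
\begin{equation}\label{eq:Stein}
\|Rf\|_p\leq C_p\|f\|_p,\qquad 1<p<\infty,
\end{equation}
where $C_p$ does not depend on $d$. (The norm of a vector-valued function is always that of its Euclidean length.) Dziuba\'nski \cite{Dz} showed that if $d\geq3$, $0\leq V\in L^1_{\rm loc}(\RR^d)$ and $1<p\leq2$, then
\begin{equation}\label{eq:Dz}
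\|\nabla(-\Delta+V)^{-1/2}f\|_p\leq2^{(2-p)/p}C_p\|f\|_p.
\end{equation}

We ask how small the constant in \eqref{eq:Dz} can be made, and we allow variable coefficients. Let $d\geq1$, let $0\leq V\in L^1_{\rm loc}(\RR^d)$, and let $a(x)$ be real positive definite symmetric matrices, with $a$ and $a^{-1}$ measurable and bounded. Put
$$\cD u=(a^{1/2}\nabla u,V^{1/2}u),\qquad L=\cD^*\cD=-\dv(a\nabla)+V,$$
where $\cD$ is defined for those $u\in H^1(\RR^d)$ for which $V^{1/2}u\in L^2$. Since $L$ is injective and $\|\cD u\|_2=\|L^{1/2}u\|_2$, the vector $\cR=\cD L^{-1/2}$ extends to an isometry on $L^2$. The estimates below are stated for complex-valued $f\in L^1\cap L^2$ and extend by density.

\begin{teo}\label{teoA}
For all $d$, $a$, $V$ as above and $1<p\leq2$,
\begin{equation}\label{eq:main}
\|\cR f\|_p\leq\frac1{p-1}\|f\|_p.
\end{equation}
\end{teo}

\begin{teo}\label{teoB}
For every $1<p<2$ there is $\varepsilon_p>0$ such that for all $d\geq1$ and all $L=-\Delta+V$ with $0\leq V\in L^1_{\rm loc}(\RR^d)$,
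$$\Big\|\big(|\nabla L^{-1/2}f|^2+V|L^{-1/2}f|^2\big)^{1/2}\Big\|_p\leq\frac{1-\varepsilon_p}{p-1}\|f\|_p.$$
\end{teo}

The next theorem shows that no such gain is possible in Theorem \ref{teoA}. It also concerns the known endpoint estimate
\begin{equation}\label{eq:weak}
\lambda\,|\{|\cR f|>\lambda\}|\leq2\|f\|_1,\qquad\lambda>0.
\end{equation}

\begin{teo}\label{teoC}
Fix $d\geq1$ and $1<p\leq2$. Neither $1/(p-1)$ in \eqref{eq:main} nor $2$ in \eqref{eq:weak} can be replaced by a smaller constant independent of $a$, even if $V=0$, $a$ is smooth and $f$ is real.
\end{teo}

For $L=-\Delta+V$, bounds with constants depending on the dimension go back to \cite{Si,DOY,AB}, and the component $V^{1/2}L^{-1/2}$ is studied in \cite{KW}. Ouyang, Spector and Stockdale \cite{OSS} proved \eqref{eq:weak} for $R$ by means of an obstacle problem. Their method was carried over to complete manifolds by Chen, Jiang, Li and Li \cite{CJLL}, and to elliptic and magnetic operators by Ouhabaz \cite{Ou2}. In the form stated above, \eqref{eq:weak} is contained in the work of Ba\~nuelos, Hormozi and Volberg \cite[Section 3.2]{BHV}. Interpolating \eqref{eq:weak} with the $L^2$ bound gives a constant which behaves like $2/(p-1)$ as $p\to1$.

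For $V=0$, Ba\~nuelos and Wang \cite{BW} obtained \eqref{eq:Stein} with $C_p=2(p^*-1)$, where $p^*=\max\{p,p'\}$ and $p'=p/(p-1)$. The best bounds that we know of are due to Ba\~nuelos and Os\k{e}kowski \cite[Theorem 1.2 and Corollary 1.3]{BO}. For real functions they show that one can take $C_p<3/(2(p-1))$ if $1<p<2$, and $C_p<p^*-1$ if $p\geq4/3$, $p\neq2$. They obtain the latter inequality for $1<p<4/3$ only in dimensions $d\leq3$. The case $V=0$ of Theorem \ref{teoB} supplies the missing range, so that $\sup_d\|R\|_{p\to p}<p^*-1$ for every $p\neq2$. With a potential, \eqref{eq:main} is better than \eqref{eq:Dz} for all $1<p<2$, whichever admissible $C_p$ is used (Remark \ref{rem:compare}).

The proof of Theorem \ref{teoA} combines the decomposition of Br\'ezis and Strauss \cite{BS}, applied to $L^{1/2}$ as in the papers on \eqref{eq:weak}, with Burkholder's weak type function \cite{Bu}, also known as \v{S}ver\'ak's function. The passage from this function to $L^p$ estimates is taken from Baernstein and Montgomery-Smith \cite{BM}. As reported in the introduction of \cite{BHV}, the same decomposition has recently given the quasiconvexity of \v{S}ver\'ak's function and the norm of the Beurling--Ahlfors transform. Lemma \ref{lem:U} is a counterpart of that result for the nonlocal operator $L^{1/2}$. For Theorem \ref{teoB} we describe the near-extremizers of \eqref{eq:main} and rule them out by an entropy inequality for $R$. For Theorem \ref{teoC} we let the dimension of a Bessel operator tend to zero (see Section \ref{sec:optimal}).

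The range of $p$ cannot be enlarged, by the examples in \cite[Section 3]{Dz}. We do not determine the best constant in Theorem \ref{teoB}, and we do not compute $\varepsilon_p$. The exact norm is unknown even for $V=0$ and $d=2$, where it exceeds the norm $\tan(\pi/2p)\geq\frac2{\pi(p-1)}$ of the Hilbert transform \cite{DP,BO}. By \cite[Theorem 1.1]{BO} it also exceeds Davis's constant, which is asymptotic to $\sqrt{2/\pi}/(p-1)$ as $p\to1$.

\section{Proof of Theorem \ref{teoA}}\label{sec:A}

Let $A=L^{1/2}$ and $P_t=e^{-tA}$. Then $\Dom A=\Dom\cD$ and $\cR Au=\cD u$. We use two standard facts:
\begin{gather}
\cD u=0\quad\text{a.e. on }\{u=0\},\label{eq:local}\\
\|P_tv\|_1\leq\|v\|_1,\qquad v\in L^1\cap L^2.\label{eq:contr}
\end{gather}
The first holds for every Sobolev function. The second follows by subordination from the same property of $e^{-tL}$ (see \cite[Chapter 4]{Ou1}).

The Riesz vector associated with $V+\epsilon^2$ is pointwise at least as long as
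$$\cD(L+\epsilon^2)^{-1/2}f=\cR A(A^2+\epsilon^2)^{-1/2}f,$$
which tends to $\cR f$ in $L^2$ as $\epsilon\to0$. By Fatou's lemma, it is enough to prove Theorems \ref{teoA} and \ref{teoB} and Corollary \ref{cor:weak} when $\inf V>0$. We assume this in their proofs, so that $A$ has a bounded inverse.

The first lemma is a version of the decomposition of \cite{BS,OSS}. For complex functions, compare \cite{Ou2,BHV}. We write $\sgn z=z/|z|$ and $\sgn0=0$.

\begin{lema}\label{lem:dec}
For $f\in L^2$ there is $u\in\Dom A$ such that $g=f-Au$ satisfies $|g|\leq1$, and $g=\sgn u$ on $\Omega=\{u\neq0\}$. In particular $|\Omega|<\infty$.
\end{lema}

\begin{proof}
The functional $\frac12\|A^{1/2}v\|_2^2+\|v\|_1-\re\langle f,v\rangle$ is convex, lower semicontinuous and coercive on $\Dom A^{1/2}$. So it has a minimizer $u$, and $u\in L^1$. For $v\in L^1\cap\Dom A^{1/2}$, comparison with $u+\tau(v-u)$, $\tau\downarrow0$, gives
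\begin{equation}\label{eq:VI}
\re\langle A^{1/2}u,A^{1/2}(u-v)\rangle\leq\re\langle f,u-v\rangle+\|v\|_1-\|u\|_1.
\end{equation}
Take $v=P_tu$ and put $w_t=(u-P_tu)/t$. By the spectral theorem and \eqref{eq:contr},
$$\|w_t\|_2^2\leq\langle A^{1/2}u,A^{1/2}w_t\rangle\leq\|f\|_2\|w_t\|_2.$$
Hence $u\in\Dom A$, and \eqref{eq:VI} becomes $\re\langle g,v-u\rangle\leq\|v\|_1-\|u\|_1$. Choosing $v=u+P_t\phi$ with $\phi\in L^1\cap L^2$ and letting $t\to0$, we get $\re\langle g,\phi\rangle\leq\|\phi\|_1$. Thus $|g|\leq1$. Choosing $v=0$, we get $\re\langle g,u\rangle\geq\|u\|_1$, which forces $g=\sgn u$ on $\Omega$. Finally, $|\Omega|\leq\|g\|_2^2$.
\end{proof}

For this $u$ put $\sigma=\sgn u$ and
$$\kappa=\re(\bar\sigma Au)\ \text{ on }\Omega,\qquad\kappa=-|Au|\ \text{ on }\Omega^c.$$
The next lemma is a form of Kato's inequality. Its second part is needed only in Section \ref{sec:B}. Let $A_0=(-\Delta)^{1/2}$ and $P^0_t=e^{-tA_0}$.

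\begin{lema}\label{lem:Kato}
We have $\kappa\in L^1$ and $\int\kappa\geq0$. If $a=I$, then moreover $\big\|\kappa-A_0|u|\big\|_1\leq\int\kappa$.
\end{lema}

\begin{proof}
Choose a sequence $t\to0$ along which $(u-P_tu)/t\to Au$ a.e., with a majorant in $L^2$. Then $\kappa_t=(|u|-|P_tu|)/t$ tends to $\kappa$ a.e.\ and in $L^1(\Omega)$, while $\kappa_t\leq0$ on $\Omega^c$. By \eqref{eq:contr} and Fatou's lemma,
$$0\leq\limsup\int\kappa_t\leq\int\kappa.$$
This proves the first assertion. If $a=I$, then $|P_tu|\leq P^0_t|u|$, by the Feynman--Kac formula and subordination, and $|u|\in H^1=\Dom A_0$. The non-negative functions $(P_t^0|u|-|P_tu|)/t$ have integral $\int\kappa_t$. Along a subsequence they converge a.e.\ to $\kappa-A_0|u|$. We apply Fatou's lemma once more.
\end{proof}

For $\alpha,\beta\geq0$ and $\lambda>0$, Burkholder's function is
$$U_\lambda(\alpha,\beta)=\begin{cases}\beta^2-\alpha^2&\text{if }\alpha+\beta\leq\lambda,\\ \lambda^2-2\lambda\alpha&\text{if }\alpha+\beta>\lambda.\end{cases}$$
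Note that $|U_\lambda|\leq3(\alpha+\beta)^2$. Given $f\in L^2$, we set from now on
$$\alpha=|f|,\qquad\beta=|\cR f|,\qquad s=\alpha+\beta,\qquad E_\lambda=\{s>\lambda\}.$$

\begin{lema}\label{lem:U}
For every $\lambda>0$,
$$\Theta(\lambda):=-\int U_\lambda(\alpha,\beta)\,dx\geq0.$$
\end{lema}

\begin{proof}
By homogeneity we may take $\lambda=1$. Write $E=E_1$, take $u,g$ from Lemma \ref{lem:dec}, and put
$$N=|\cR g|^2-|g|^2-2\kappa-U_1(\alpha,\beta).$$
Since $\cR$ is an isometry,
\begin{equation}\label{eq:Theta}
\Theta(1)=\int N+2\int\kappa.
\end{equation}
By Lemma \ref{lem:Kato}, it remains to check that $N\geq0$.

On $\Omega$ we have $|g|=1$ and $\kappa=\re(\bar\sigma f)-1$. Therefore
\begin{align}
N&=|\cR g|^2+2\big(\alpha-\re(\bar\sigma f)\big)&&\text{on }\Omega\cap E,\label{eq:N1}\\
N&\geq|\cR g|^2+(1-\alpha)^2-\beta^2\geq|\cR g|^2+(1-s)^2&&\text{on }\Omega\setminus E.\label{eq:N2}
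\end{align}
On $\Omega^c$ we have $\kappa=-|f-g|$, and $\cR g=\cR f-\cD u=\cR f$ by \eqref{eq:local}. Observe that
$$\alpha^2-|g|^2+2|f-g|\geq(2-\alpha-|g|)|f-g|\geq(1-\alpha)|f-g|.$$
Consequently,
\begin{align}
N&\geq(1-s)|f-g|&&\text{on }(\Omega\cup E)^c,\label{eq:N3}\\
N&\geq\beta^2-(1-\alpha)^2\geq(s-1)^2&&\text{on }(E\setminus\Omega)\cap\{\alpha\leq1\}.\label{eq:N4}
\end{align}
In the remaining case, $|g|\leq1$ gives directly
\begin{equation}\label{eq:N5}
N\geq\beta^2+2(\alpha-1)\qquad\text{on }(E\setminus\Omega)\cap\{\alpha>1\}.
\end{equation}
All five right-hand sides are non-negative.
\end{proof}

Since $U_\lambda(\alpha,\beta)\geq\min\{\beta^2,\lambda^2\}-2\lambda\alpha$, we recover \eqref{eq:weak} in the following form.

\begin{coro}\label{cor:weak}
For $f\in L^1\cap L^2$ and $\lambda>0$,
$$\int\min\{|\cR f|^2,\lambda^2\}\,dx\leq2\lambda\|f\|_1.$$
\end{coro}

\begin{proof}[Proof of Theorem \ref{teoA}]
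The case $p=2$ is the isometry, so let $1<p<2$. Splitting the integral at $\lambda=s$, we find
\begin{equation}\label{eq:BM}
\int_0^\infty U_\lambda(\alpha,\beta)\lambda^{p-3}\,d\lambda=\frac2{p(2-p)}\Big(\beta-\frac\alpha{p-1}\Big)s^{p-1},
\end{equation}
and the integral of the absolute value is at most a constant times $s^p$. Next, by homogeneity,
\begin{equation}\label{eq:maj}
p^{2-p}\Big(\beta-\frac\alpha{p-1}\Big)s^{p-1}=\beta^p-\frac{\alpha^p}{(p-1)^p}+s^ph(\alpha/s),
\end{equation}
where
$$h(\tau)=p^{2-p}(1-p'\tau)-(1-\tau)^p+(p-1)^{-p}\tau^p,\qquad0\leq\tau\leq1.$$
We recall from \cite{Bu} why $h>0$ except at $\tau=1/p'$. At that point $h=h'=0$ and $h''>0$. The function $h''$ is decreasing, so $h$ is first strictly convex and then concave. Finally $h(1)>0$, because $(p-1)^{p-1}p^{2-p}<(p-1)^2+p(2-p)=1$ by the inequality between the weighted geometric and arithmetic means.

By Corollary \ref{cor:weak} and the Marcinkiewicz theorem, $s\in L^p$. We may therefore integrate \eqref{eq:BM} and \eqref{eq:maj} in $x$ and use Fubini's theorem. With $c_p=p^{3-p}(2-p)/2$, this gives
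\begin{equation}\label{eq:deficit}
\frac{\|f\|_p^p}{(p-1)^p}-\|\cR f\|_p^p=\int s^ph(\alpha/s)\,dx+c_p\int_0^\infty\Theta(\lambda)\lambda^{p-3}\,d\lambda.
\end{equation}
The right-hand side is non-negative by Lemma \ref{lem:U}.
\end{proof}

\begin{remark}\label{rem:compare}
Every constant in \eqref{eq:Stein} satisfies $C_p\geq\tan(\pi/2p)$ for $1<p<2$, by \cite{Pi}. With $\theta=(2-p)/p$, Euler's product gives
$$\tan\frac\pi{2p}=\prod_{k\geq0}\Big(\frac{2k+1+\theta}{2k+1-\theta}\Big)^{(-1)^k}>\frac{1+\theta}{1-\theta}\cdot\frac{3-\theta}{3+\theta}\geq\frac{2^{-\theta}}{p-1}.$$
The last step uses the concavity of $\log\frac{3-\theta}{3+\theta}$ on $[0,1]$. Hence $1/(p-1)<2^{(2-p)/p}C_p$.
\end{remark}

\begin{remark}\label{rem:general}
The proof of \eqref{eq:main} used only that $\cD$ is closed and densely defined and that \eqref{eq:local} and \eqref{eq:contr} hold. In general one sets $\cR=0$ on $\ker L$ and regularizes by passing from $\cD$ to $(\cD,\epsilon I)$. Thus \eqref{eq:main} also holds for magnetic Schr\"odinger operators, by the diamagnetic inequality. It holds as well on open sets with Dirichlet or Neumann conditions, and for $-\Delta+V$ on any complete Riemannian manifold.
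\end{remark}

\section{Proof of Theorem \ref{teoB}}\label{sec:B}

In this section $a=I$ and $1<p<2$. We denote by $K$ constants depending only on $p$, and by $K_\eta$ constants depending only on $p$ and $\eta$. We begin with an inequality for the classical Riesz transforms.

\begin{lema}\label{lem:ent}
Let $\varphi\in L^2\cap L^\infty$ be real, $\varphi\geq-1/2$, and let $w=1+\varphi$. Then
$$\int(w\log w-w+1)\,dx\leq\int\Big(\frac{2|R\varphi|^2}w+\frac{|R\varphi|^4}{w^3}\Big)dx.$$
\end{lema}

\begin{proof}
Put $F=1+P_t^0\varphi\geq1/2$, $G=P^0_tR\varphi$ and $b=G/F$. For $t>0$ the functions $F-1$, $G$, $b$ and all their derivatives belong to $L^2\cap L^\infty(\RR^d)$, which justifies the computations below. Let $D=(\nabla,\partial_t)$. Matrices are given the Hilbert--Schmidt norm.

From $G_t=-\nabla F$ and $\dv G=F_t$ we obtain
$$\nabla F=-F_tb-Fb_t,\qquad(1+|b|^2)F_t=F(\dv b-b\cdot b_t).$$
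Hence
$$\frac{|DF|^2}F\leq2(1+|b|^2)\frac{F_t^2}F+2F|b_t|^2=2\big(F_t\dv b-F_t\,b\cdot b_t+F|b_t|^2\big).$$
For fixed $t$, two integrations by parts yield
$$\int F_t\dv b=\int\dv G\,\dv b=\sum_{j,k}\int\partial_k(Fb_j)\,\partial_jb_k\leq\int\big(F|\nabla b|^2+|b||\nabla F||\nabla b|\big).$$
Thus $Q=\int|DF|^2F^{-1}dx$ satisfies
$$Q\leq2\int F|Db|^2+2\int|b||DF||Db|\leq\frac Q2+2\int F(1+|b|^2)|Db|^2,$$
that is,
\begin{equation}\label{eq:Q}
\int\frac{|DF|^2}F\,dx\leq4\int F(1+|b|^2)|Db|^2\,dx.
\end{equation}

Let $\Phi(b)=2|b|^2+|b|^4$. Its Hessian is at least $4(1+|b|^2)I$. Since $F$ and $Fb$ are harmonic in $(x,t)$,
\begin{gather*}
\Delta_{x,t}\big(F\Phi(b)\big)=F\sum_{j=1}^{d+1}\Phi''(b)[D_jb,D_jb]\geq4F(1+|b|^2)|Db|^2,\\
\Delta_{x,t}(F\log F-F+1)=|DF|^2/F.
\end{gather*}
So by \eqref{eq:Q} the function
$$t\mapsto\int\big(F\Phi(b)-(F\log F-F+1)\big)\,dx$$
is convex on $(0,\infty)$. It tends to $0$ at infinity, and is therefore non-negative. We let $t\to0$, using that $F-1\to\varphi$ and $G\to R\varphi$ in $L^2\cap L^4$.
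\end{proof}

The next lemma describes near-extremizers of \eqref{eq:main} in terms of $R$. Define
$$\gamma=\re\big(\overline{\sgn f}\,\nabla L^{-1/2}f\big),\qquad\varphi_\lambda=(\alpha-\lambda)\chi_{E_\lambda},$$
$$\omega(\lambda)=\int\min\big\{|R\varphi_\lambda-\gamma\chi_{E_\lambda}|^2,\lambda^2\big\}\,dx.$$
Note that $|\gamma|\leq\beta$.

\begin{lema}\label{lem:stab}
If $\|f\|_p=1$ and $0<\eta<1/2$, then
$$\int_0^\infty\omega(\lambda)\lambda^{p-3}\,d\lambda\leq K_\eta\big((p-1)^{-p}-\|\cR f\|_p^p\big)+K\eta.$$
\end{lema}

\begin{proof}
Let $B=\{\alpha<s/(2p')\}$ and $Z_\lambda=\{|s-\lambda|\leq\eta\lambda\}$. We first show, without normalizing $f$, that
\begin{equation}\label{eq:omega}
\omega(\lambda)\leq K_\eta\Theta(\lambda)+K\lambda\int s\,\big(\eta\chi_{E_\lambda}+\chi_{B\cap E_\lambda}+\chi_{Z_\lambda}\big)\,dx.
\end{equation}
By homogeneity let $\lambda=1$. We write $Z=Z_1$ and keep the notation of the proof of Lemma \ref{lem:U}. Put
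$$r=|\kappa-\varphi_1|+\big|\nabla|u|-\gamma\chi_E\big|.$$
We claim that
\begin{equation}\label{eq:r}
r\leq K_\eta N+Ks\,(\eta\chi_E+\chi_{B\cap E}+\chi_Z)\quad\text{a.e.}
\end{equation}
On $\Omega^c$ we have $\nabla|u|=0$. On $\Omega$ we have
$$\nabla|u|=\re\big(\bar\sigma(\nabla L^{-1/2}f-\nabla L^{-1/2}g)\big),\qquad|\cR g|\leq\sqrt N.$$
Also $|\kappa|,|\varphi_1|\leq\alpha+1$. So $r\leq2s+3+N$ everywhere, which proves \eqref{eq:r} on $Z$ and on $B\cap E$. Three cases remain.

On $(\Omega\triangle E)\setminus Z$, the bounds \eqref{eq:N2}, \eqref{eq:N4} and \eqref{eq:N5} give $s+1\leq K_\eta N$, hence $r\leq K_\eta N$.

Outside $\Omega\cup E\cup Z$ we have $r=|f-g|\leq N/\eta$, by \eqref{eq:N3}.

On $(\Omega\cap E)\setminus B$ we use \eqref{eq:N1}. It gives
$$2|\kappa-\varphi_1|=2\big(\alpha-\re(\bar\sigma f)\big)=\alpha|\sigma-\sgn f|^2\leq N.$$
Since $s>1$ and $\alpha\geq s/(2p')$ there,
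$$\big|\nabla|u|-\gamma\big|\leq|\cR g|+\beta|\sigma-\sgn f|\leq K\sqrt{sN}\leq\eta s+K_\eta N.$$
This completes the proof of \eqref{eq:r}.

Now write
$$R\varphi_1-\gamma\chi_E=R(\varphi_1-A_0|u|)+(\nabla|u|-\gamma\chi_E).$$
We use the inequality $\min\{|y+z|^2,1\}\leq2\min\{|y|^2,1\}+2|z|$, then Corollary \ref{cor:weak} for $R$, and then Lemma \ref{lem:Kato}:
$$\omega(1)\leq4\big\|\varphi_1-A_0|u|\big\|_1+2\big\|\nabla|u|-\gamma\chi_E\big\|_1\leq4\int\kappa+4\int r.$$
Together with \eqref{eq:r} and \eqref{eq:Theta}, this proves \eqref{eq:omega}.

Integrating \eqref{eq:omega} against $\lambda^{p-3}d\lambda$, we get
$$\int_0^\infty\omega(\lambda)\lambda^{p-3}\,d\lambda\leq K_\eta\int_0^\infty\Theta(\lambda)\lambda^{p-3}\,d\lambda+K\int_Bs^p+K\eta\|s\|_p^p.$$
The function $h$ has a positive minimum on $[0,1/(2p')]$, so \eqref{eq:deficit} controls the first two terms. Finally, $\|s\|_p\leq p'$ by \eqref{eq:main}.
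\end{proof}

\begin{proof}[Proof of Theorem \ref{teoB}]
Fix $\delta=e^{-13}/16$ and put $S_\lambda=E_\lambda\setminus E_{(1+\delta)\lambda}$. We show that for all $\lambda,\eta>0$,
\begin{equation}\label{eq:shell}
\int_{S_\lambda}\Big(\beta-\frac s8\Big)dx\leq\frac{K_\eta}\lambda\big(\omega(\lambda)+\omega((1+\delta)\lambda)\big)+K\eta\lambda|E_\lambda|.
\end{equation}
Again let $\lambda=1$, and write $S=S_1$. The function $\psi=\varphi_{1+\delta}-\varphi_1$ equals $-\delta$ on $E_{1+\delta}$ and vanishes outside $E_1$. On $S$ it equals $1-\alpha\in[\beta-\delta,1]$. Put $q=R\psi+\gamma\chi_S$. By the definition of $\omega$, and by \eqref{eq:Stein} with exponent $6$,
$$\int\min\{|q|^2,1\}\leq2\omega(1)+2\omega(1+\delta),\qquad\int|q|^6\leq K|E_1|.$$
Since $\tau^2+\tau^4\leq K_\eta\min\{\tau^2,1\}+\eta\tau^6$, it follows that
\begin{equation}\label{eq:q}
\int(|q|^2+|q|^4)\leq K_\eta\big(\omega(1)+\omega(1+\delta)\big)+K\eta|E_1|.
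\end{equation}

Apply Lemma \ref{lem:ent} to $\varphi=\psi/(2\delta)$. With $y=\beta\chi_S/(2\delta)$, we have $w\geq\max\{y,1/2\}$ and $|R\varphi|\leq y+|q|/(2\delta)$. Thus
$$\frac{2|R\varphi|^2}w+\frac{|R\varphi|^4}{w^3}\leq12y+K(|q|^2+|q|^4).$$
On the other hand, $w\log w-w+1\geq\max\{0,13w-e^{13}\}$. So the lemma gives
$$13\int y-e^{13}|S|\leq12\int y+K\int(|q|^2+|q|^4).$$
We multiply by $2\delta$ and use $2\delta e^{13}=1/8$, $|S|\leq\int_Ss$ and \eqref{eq:q}. This yields \eqref{eq:shell}.

Integrate \eqref{eq:shell} against $\lambda^{p-2}d\lambda$. The integral of $\lambda^{p-2}$ over $(s/(1+\delta),s)$ is a fixed positive multiple of $s^{p-1}$, so
\begin{equation}\label{eq:final}
\int\Big(\beta-\frac s8\Big)s^{p-1}\,dx\leq K_\eta\int_0^\infty\omega(\lambda)\lambda^{p-3}\,d\lambda+K\eta\|s\|_p^p.
\end{equation}

Suppose that the theorem fails. Then there is a sequence of triples $(d,V,f)$ with $\inf V>0$, $\|f\|_p=1$ and $\|\cR f\|_p\to1/(p-1)$. Along it $\int_0^\infty\omega(\lambda)\lambda^{p-3}d\lambda\to0$ by Lemma \ref{lem:stab}, and $\|s\|_p\leq p'$. Since $\eta$ is arbitrary, the upper limit of the left-hand side of \eqref{eq:final} is at most $0$. But that side is at least
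$$\|\cR f\|_p^p-\frac{(p')^p}8\longrightarrow\frac{1-p^p/8}{(p-1)^p}>0,$$
a contradiction.
\end{proof}

\section{Counterexamples}\label{sec:optimal}

Here we prove Theorem \ref{teoC}. We work first on $\RR$, with $V=0$ and real functions. Let $\cH f(x)=x^{-1}\int_0^xf$ be the Hardy operator. The role of $I-\cH$ as an extremal example for the constant $1/(p-1)$ is known from the study of the Beurling--Ahlfors transform \cite{BJ}. We show that $I-\cH$ is a limit of Riesz transforms.

For $0<\nu<1$ let $\rho_\nu(x)=\nu^{-2}|x|^{2/\nu-2}$. Define $\cD_\nu u=\rho_\nu^{-1/2}u'$ for all locally absolutely continuous $u\in L^2$ such that this function is in $L^2$. The operator $\cD_\nu$ is closed, densely defined and injective. Put $L_\nu=\cD_\nu^*\cD_\nu$, and let $T_\nu$ be the isometry $\cD_\nu L_\nu^{-1/2}$. In the variable $r=|x|^{1/\nu}$, the operator $L_\nu$ acts on even functions as the Bessel operator $-\partial_r^2-\frac{\nu-1}r\partial_r$. We shall use the following fact:
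\begin{equation}\label{eq:dom}
u\in\Dom\cD_\nu,\ \ u'=\rho_\nu J,\ \ J'\in L^2\quad\Longrightarrow\quad u\in\Dom L_\nu,\ \ L_\nu u=-J'.
\end{equation}
Indeed, $J\in L^2$ because $\rho_\nu\geq1$ near infinity. So for $v\in\Dom\cD_\nu$ both $Jv$ and $(Jv)'$ are integrable, and $\int(Jv)'=0$.

\begin{lema}\label{lem:Hardy}
If $f\in L^2(\RR)$ is even, then $T_\nu f\to\sgn(x)(f-\cH f)$ in $L^2$ as $\nu\to0$.
\end{lema}

\begin{proof}
Let $v_t=(1+4t)^{-\nu/2}\exp(-r^2/(1+4t))$. Then $v_t'=\rho_\nu J$ with $J=-2\nu xv_t/(1+4t)$, and $J'=\partial_tv_t$. By \eqref{eq:dom}, $v_t=e^{-tL_\nu}v_0$. Hence $T_\nu v_0=\pi^{-1/2}\int_0^\infty\cD_\nu v_t\,t^{-1/2}dt$. This function is odd, and for $x>0$,
\begin{align*}
T_\nu v_0(x)&=-\frac{2r}{\sqrt\pi}\int_0^\infty(1+4t)^{-1-\nu/2}e^{-r^2/(1+4t)}\frac{dt}{\sqrt t}\\
&=-\frac1{\sqrt\pi\,x}\int_0^{r^2}\Big(1-\frac\tau{r^2}\Big)^{-1/2}\tau^{(\nu-1)/2}e^{-\tau}\,d\tau.
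\end{align*}
Let $\nu\to0$. If $x<1$, then $r\to0$ and the first expression tends to $0$. If $x>1$, then $r\to\infty$ and the second tends to $-1/x$. Moreover, $v_0\to\chi_{(-1,1)}$ in $L^2$, and this function has the same $L^2$ norm as $-x^{-1}\chi_{\{|x|>1\}}$. Since $T_\nu$ is an isometry, the pointwise convergence of $T_\nu v_0$ is also convergence in $L^2$.

This proves the lemma for $f=\chi_{(-1,1)}$. The operators $T_\nu$ and $\cH$ commute with dilations and are uniformly bounded on $L^2$. The dilates of $\chi_{(-1,1)}$ span a dense subspace of the even functions, so the lemma follows.
\end{proof}

We now return to smooth elliptic coefficients, by the usual one-dimensional homogenization argument.

\begin{lema}\label{lem:hom}
Fix $\nu$ and a continuous function $\theta:\RR\to(0,1]$. There are sets $M_k$ with $\chi_{M_k}\to\theta$ weak$^*$ in $L^\infty$, and smooth $a_k>0$ equal to $1$ outside compact sets, with the following property. If $\cR_k$ is the Riesz transform of $L^{(k)}=-\partial_xa_k\partial_x$, then for every $f\in L^2$,
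$$\cR_kf-\theta^{-1/2}\chi_{M_k}T_\nu f\to0\quad\text{locally in measure.}$$
\end{lema}

\begin{proof}
Write $\rho=\rho_\nu$. In each interval $I=[j/k,(j+1)/k]$, $j\in\mathbb Z$, choose a subinterval of length $\int_I\theta$, and let $M_k$ be their union. Choose smooth $\rho_k>0$, equal to $1$ outside compact sets and locally bounded uniformly in $k$, such that $\rho_k-\rho\theta^{-1}\chi_{M_k}\to0$ in $L^1_{\rm loc}$. Then $\rho_k\to\rho$ weak$^*$ on every bounded interval. Set $a_k=1/\rho_k$. It suffices to prove that
\begin{equation}\label{eq:hom}
\cR_kf-(\rho_k/\rho)^{1/2}T_\nu f\to0\quad\text{in }L^2_{\rm loc}(\RR\setminus\{0\}).
\end{equation}
By density we may assume that $f=L_\nu^{1/2}u$, where $u=(1+L_\nu)^{-1}\phi$ and $\phi\in L^2$.

Let $u_k=(1+L^{(k)})^{-1}\phi$ and $J_k=a_ku_k'$. Then
$$u_k'=\rho_kJ_k,\qquad J_k'=u_k-\phi,\qquad\int(u_k^2+\rho_kJ_k^2)=\langle\phi,u_k\rangle\leq\|\phi\|_2^2.$$
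Since $\int_1^2\rho_k$ is bounded below, the $J_k$ are locally bounded and equicontinuous, and hence so are the $u_k$. Any locally uniform limit $(\tilde u,J)$ of a subsequence satisfies $\tilde u'=\rho J$, $J'=\tilde u-\phi$ and $\int(\tilde u^2+\rho J^2)<\infty$. By \eqref{eq:dom}, $\tilde u=u$. So the whole sequence converges, and
$$\int(u_k^2+\rho_kJ_k^2)=\langle\phi,u_k\rangle\longrightarrow\langle\phi,u\rangle=\int(u^2+\rho J^2).$$
We have $\liminf\int u_k^2\geq\int u^2$ and $\liminf\int\rho_kJ_k^2\geq\int\rho J^2$. It follows that $u_k\to u$ in $L^2$.

As $\phi$ was arbitrary, $L^{(k)}\to L_\nu$ in the strong resolvent sense. Applying this to the function $\sqrt\tau/(1+\tau)$, we see that $f_k=(L^{(k)})^{1/2}u_k$ tends to $f$ in $L^2$. Now \eqref{eq:hom} follows from $\cR_kf_k=\rho_k^{1/2}J_k$ and $T_\nu f=\rho^{1/2}J$, because the $\cR_k$ are isometries.
\end{proof}

\medskip
{\bf Counterexample 1.} For $d=1$, the estimate \eqref{eq:main} fails for some smooth $a$ if $1/(p-1)$ is replaced by a smaller constant $C$.

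Suppose that it holds for all smooth $a$. Lemma \ref{lem:hom} with $\theta=1$ (so that $M_k=\RR$), Lemma \ref{lem:Hardy} and Fatou's lemma give $\|f-\cH f\|_p\leq C\|f\|_p$ for even $f\in L^1\cap L^2$. Take $f=|x|^{-1/p}\chi_{\{1<|x|<m\}}$. Then $\|f\|_p^p=2\log m$, and
$$\cH f-f=\frac f{p-1}-\frac{p'}{|x|}\qquad\text{for }1<|x|<m.$$
The $L^p$ norm of the last term on this set is bounded in $m$. Letting $m\to\infty$, we get $C\geq1/(p-1)$.

\medskip
{\bf Counterexample 2.} For $d=1$, the estimate \eqref{eq:weak} fails for some smooth $a$ if $2$ is replaced by a smaller constant $C$.

Suppose that it holds for all smooth $a$. Take $f=\epsilon^{-1}\chi_{(-\epsilon,\epsilon)}$ with $0<\epsilon<1$, and $\theta(x)=\min\{1,x^{-2}\}$. Fix $0<\lambda<\lambda'<1$, and let $G_\nu=\{|T_\nu f|>\lambda'\theta^{1/2}\}$. By Lemma \ref{lem:hom}, for each bounded interval $I$,
$$\liminf_{k\to\infty}|\{|\cR_kf|>\lambda\}|\geq\lim_{k\to\infty}|M_k\cap G_\nu\cap I|=\int_{G_\nu\cap I}\theta.$$
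Hence $\lambda\int_{G_\nu}\theta\leq C\|f\|_1=2C$. For $|x|>\epsilon$ we have $|f-\cH f|=1/|x|\geq\theta^{1/2}$. So Lemma \ref{lem:Hardy} and Fatou's lemma give
$$2C\geq\lambda\int_{|x|>\epsilon}\theta=2\lambda(2-\epsilon).$$
Letting $\epsilon\to0$ and $\lambda\to1$, we get $C\geq2$.

\begin{proof}[Proof of Theorem \ref{teoC}]
Only the case $d\geq2$ remains. Take $a={\rm diag}(a_k(x_1),1,\dots,1)$. Test either inequality on $f(x_1)\psi(\eta x')$, where $\psi$ is the indicator function of the unit cube in $\RR^{d-1}$. After rescaling $x'$, the first component of the Riesz vector is
$$\cR_k(L^{(k)})^{1/2}\big(L^{(k)}-\eta^2\Delta_{x'}\big)^{-1/2}(f\otimes\psi).$$
By the spectral theorem it tends to $\cR_kf\otimes\psi$ in $L^2$ as $\eta\to0$. By Fatou's lemma, a constant which is valid in dimension $d$ is valid for every $\cR_k$. The arguments of Counterexamples 1 and 2 now apply.
\end{proof}

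\begin{remark}
The metric $a_k^{-1}dx^2+a_k\,d\vartheta^2$ on $\RR\times\mathbb T$ is complete and has volume element $dx\,d\vartheta$. On functions of $x$, its Laplacian is $\partial_xa_k\partial_x$ and the length of the gradient is $a_k^{1/2}|u'|$. Together with Remark \ref{rem:general}, this shows that
$$\sup_M\big\|\nabla(-\Delta_M)^{-1/2}\big\|_{p\to p}=\frac1{p-1},\qquad1<p\leq2,$$
where $M$ runs over all complete Riemannian manifolds. It also shows that the weak type constant $2$ in \cite{CJLL} is optimal. Surfaces suffice for both statements.
\end{remark}

\end{document}
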